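\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fS}[1]{\mathfrak{S}^{\mathsf{#1}}}
\newcommand{\fG}[1]{\mathfrak{G}^{\mathsf{#1}}}
\newcommand{\WBC}{W^{\mathsf{BC}}}
\newcommand{\WD}{W^{\mathsf{D}}}
\newcommand{\Red}{\mathsf{Reduced}}
\newcommand{\CS}{\mathsf{Compatible}}
\newcommand{\Rounds}{\mathsf{Rounds}}
\newcommand{\comaj}{\operatorname{comaj}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfj}{\mathbf{j}}

\begin{document}
\title{A short proof of the principal specialization formulas\\
for Schubert polynomials in classical types}
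\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg and Pawlowski expressed the principal specializations of the Schubert
polynomials of types B, C, and D as sums over reduced words. We prove their
formulas by moving a vector to a signed rotation of itself in two ways. One
route produces compatible sequences, the other produces the comajor index, and
the definition of a divided difference operator shows that the results agree.
The argument also applies to Grothendieck polynomials.
\end{abstract}

\section{Introduction}

Macdonald \cite{Macdonald} conjectured that the value of a type A Schubert
polynomial at $1,q,q^2,\dots$ is a certain sum over reduced words, weighted by
the comajor index. Fomin and Stanley \cite{FS} proved this using the nil-Coxeter
algebra, and Billey, Holroyd, and Young \cite{BHY} later gave a bijection.
Marberg and Pawlowski \cite{MP} found the corresponding identities for the
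Schubert polynomials that Billey and Haiman \cite{BH} attached to the other
classical groups. This note gives a simpler proof of those identities.

We follow the conventions of \cite{MP}. Fix a positive integer $n$ and commuting
variables $x_i$ for $i\in\ZZ$. Our words have letters in $\ZZ$, sometimes
enlarged by a symbol $-0$ with $-1<-0<0$.

\begin{definition}
For a word $a=a_1\cdots a_p$, let $\CS(a)$ consist of the integer sequences
$\bfi=(i_1\le\dots\le i_p)$ such that $a_k>a_{k+1}$ if $i_k=i_{k+1}$, and
$a_k\ge i_k$ if $i_k>0$. Put $x_\bfi:=x_{i_1}\cdots x_{i_p}$.
\end{definition}

Given a total order $\prec$ on letters, let
$\comaj_\prec(a):=\sum_{a_k\prec a_{k+1}}k$. We drop the subscript for the usual
order. All rational functions of $q$ are to be expanded as Laurent series in
$q^{-1}$.

Consider types B and C first. Set $t_0=t_{-0}:=(-1,1)$ and
$t_i=t_{-i}:=(i,i+1)(-i,-i-1)$ for $i>0$. The group of signed permutations is
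$\WBC_n:=\langle t_0,\dots,t_{n-1}\rangle$. For $w\in\WBC_n$, let
$\Red^\pm_C(w)$ be the set of shortest words $a_1\cdots a_p$ in the letters
$\pm0,\pm1,\dots,\pm(n-1)$ with $w=t_{a_1}\cdots t_{a_p}$. Those that use only
$0,1,\dots,n-1$ form the subset $\Red_C(w)$.

\begin{definition}
For $w\in\WBC_n$, the \emph{type C Schubert polynomial} is the power series
\[ \fS{C}_w:=\sum_{a\in\Red^\pm_C(w)}\ \sum_{\bfi\in\CS(a)}x_\bfi. \]
\end{definition}

Forbidding the letter $-0$ gives the type B polynomial
$\fS{B}_w=2^{-\ell_0(w)}\fS{C}_w$, where $\ell_0(w)$ counts the $i>0$ with
$w(i)<0$. One formula therefore covers both types.

\begin{theorem}[{Marberg and Pawlowski \cite[Thm.~1.8]{MP}}]\label{thm-C}
Every $w\in\WBC_n$ satisfies
\[
\fS{C}_w(x_i\mapsto q^{i-1})=\sum_{a=a_1\cdots a_p\in\Red_C(w)}
q^{\comaj(a)}\prod_{k=1}^p\frac{q^{a_k}+1}{q^k-1}.
\]
\end{theorem}

In type D, take $n\ge2$, and set $r_{-1}:=t_0t_1t_0$ and $r_i:=t_i$ for all other
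nonzero integers $i$. Let $\WD_n:=\langle r_{-1},r_1,\dots,r_{n-1}\rangle$. For
$w\in\WD_n$, let $\Red_D^\pm(w)$ be the set of shortest words $a_1\cdots a_p$ in
the letters $\pm1,\dots,\pm(n-1)$ with $w=r_{a_1}\cdots r_{a_p}$.

\begin{definition}
For $w\in\WD_n$, the \emph{type D Schubert polynomial} is the power series
\[ \fS{D}_w:=\sum_{a\in\Red^\pm_D(w)}\ \sum_{\bfi\in\CS(a)}x_\bfi. \]
\end{definition}

Order the type D letters by $-1\prec-2\prec\cdots\prec1\prec2\prec\cdots$ and put
$\comaj_{\mathsf D}(a):=|\{k:a_k>0\}|+2\comaj_\prec(a)$.

\begin{theorem}[{Marberg and Pawlowski \cite[Thm.~1.11]{MP}}]\label{thm-D}
Every $w\in\WD_n$ satisfies
\[
\fS{D}_w(x_i\mapsto q^{i-1})=\sum_{a=a_1\cdots a_p\in\Red^\pm_D(w)}
q^{\comaj_{\mathsf D}(a)}\prod_{k=1}^p\frac{q^{|a_k|}+1}{q^{2k}-1}.
\]
\end{theorem}

The only earlier proof that we know is the one in \cite{MP}. It starts from a
commutation lemma of Fomin and Stanley \cite[Lem.~4.1]{FS}, which is proved by
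induction from the Yang--Baxter equation. That lemma is applied repeatedly to
rearrange a triangular product in the nil-Coxeter algebra. The outcome is a
recurrence that shifts the variables, and iterating it gives a new infinite
product. In type D the recurrence alternates between two generating functions
related by the diagram automorphism.

We replace all of these steps by one observation: the two sides of each identity
are the same subword sum, computed along two walks with the same endpoints. No
products have to be rearranged and no recurrence has to be solved. Apart from
elementary Coxeter theory, the only fact that we quote is that divided difference
operators square to zero and obey the braid relations. The final step, as in
\cite{MP}, is to sum a geometric series.

What is new here is the pair of walks. The subword sum is the one in the
localization formula of Andersen--Jantzen--Soergel \cite{AJS} and Billey
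\cite{Billey}. Its independence of the walk is well known, and our proof of this
is in essence the nil Hecke ring argument of Kostant and Kumar \cite{KK}. In
type A, Buch and Rim\'anyi \cite{BR} recovered the pipe dream formula from a sum
of this kind, and Nadeau, Spink, and Tewari \cite{NST} derived it by using divided
differences to slide a zero past the variables. Our first walk is close in spirit
to both. Localization was applied to Billey and Haiman's polynomials by Ikeda,
Mihalcea, and Naruse \cite{IMN}.

Section~\ref{schub-sect} proves Theorems~\ref{thm-C} and~\ref{thm-D}.
Section~\ref{groth-sect} obtains their extensions to Grothendieck polynomials,
also due to Marberg and Pawlowski, from the same walks.

\section{Specializations of Schubert polynomials}\label{schub-sect}

\subsection{Walks}\label{walk-sect}

Let $W$ be $\WBC_N$ or $\WD_N$, and write $s_b$ for the generator $t_b$ or $r_b$,
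respectively. Let $K:=\QQ(x_i:i\in\ZZ)$. The group $W$ acts on the right on
vectors $v\in K^N$ by signed permutations of the entries. The table shows the
action of each generator, together with its simple root $\alpha_b$.
\begin{equation}\label{table-eq}
\begin{array}{l|l|l}
\text{letter }b&\text{effect of }v\mapsto vs_b&\alpha_b(v)\\ \hline
0\text{ in type C}&v_1\mapsto-v_1&v_1+v_1\\
-1\text{ in type D}&(v_1,v_2)\mapsto(-v_2,-v_1)&v_1+v_2\\
\pm i\text{ with }i>0\text{, otherwise}&(v_i,v_{i+1})\mapsto(v_{i+1},v_i)&v_{i+1}-v_i
\end{array}
\end{equation}
The \emph{divided difference} of a polynomial function $f:K^N\to K$ is the
polynomial $\partial_bf$ defined by
\begin{equation}\label{dd-eq}
f(vs_b)=f(v)+\alpha_b(v)\cdot(\partial_bf)(v).
\end{equation}
These $K$-linear operators satisfy $\partial_b^2=0$ and the braid relations of $W$
\cite{BGG,Demazure}. Thus $\partial_{a_1}\cdots\partial_{a_p}$ is an operator
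$\partial_w$ depending only on $w$ when $a_1\cdots a_p$ is a reduced word for
$w\in W$, and is zero when the word is not reduced.

A \emph{walk} $\gamma$ consists of a starting point $v^0\in K^N$ and any word
$b_1\cdots b_l$. Its $k$th step goes from $v^{k-1}$ to $v^k:=v^{k-1}s_{b_k}$ and
has \emph{weight} $c_k:=\alpha_{b_k}(v^{k-1})\in K$. For $w\in W$ define
\[ \sigma_w(\gamma):=\sum c_{k_1}\cdots c_{k_p}, \]
summing over all $k_1<\dots<k_p$ such that $b_{k_1}\cdots b_{k_p}$ is a reduced
word for $w$.

\begin{lemma}\label{walk-lem}
Suppose the entries of $v\in K^N$ are some zeros (possibly none) followed by
distinct variables. For walks $\gamma$ starting at $v$, the value of
$\sigma_w(\gamma)$ depends only on $w$ and the endpoint of $\gamma$.
\end{lemma}

\begin{proof}
Let $v'$ be the endpoint. Applying \eqref{dd-eq} to each step, from last to first,
gives
\begin{equation}\label{newton-eq}
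f(v')=\bigl((1+c_1\partial_{b_1})\cdots(1+c_l\partial_{b_l})f\bigr)(v)
=\sum_{w\in W}\sigma_w(\gamma)\cdot(\partial_wf)(v).
\end{equation}
If $v$ has no zeros, then its orbit has $|W|$ points, and the evaluations at these
points are linearly independent functionals on polynomials. By \eqref{newton-eq}
they lie in the span of the $|W|$ functionals $f\mapsto(\partial_wf)(v)$. The
latter are therefore independent too, so $v'$ determines the coefficients in
\eqref{newton-eq}.

If $v$ has zeros, then the elements of $W$ spelled by two walks from $v$ to $v'$
differ by a signed permutation of those zeros. Make the two elements equal by
prefixing to one walk some steps that involve only the zeros. Such steps have
weight $0$ and do not affect $\sigma_w$. Now replace the zeros by unused variables,
apply the previous case, and set these variables back to $0$.
\end{proof}

The comajor index enters through a standard computation from the theory of
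$P$-partitions \cite{Stanley}; compare \cite[Lem.~5.4]{FS}. For a word
$a=a_1\cdots a_p$ in an alphabet ordered by $\prec$, let $\Rounds(a)$ consist of
the integer sequences $\bfj=(j_1\le\dots\le j_p\le0)$ such that
$a_k\prec a_{k+1}$ if $j_k=j_{k+1}$. If the alphabet is listed in increasing order
once in each of the rounds $\dots,-2,-1,0$, then these sequences record the ways
to find $a$ as a subword.

\begin{lemma}\label{sum-lem}
One has $\displaystyle\sum_{\bfj\in\Rounds(a)}\ \prod_{k=1}^pq^{j_k-1}
=q^{\comaj_\prec(a)}\prod_{k=1}^p\frac1{q^k-1}$.
\end{lemma}

\begin{proof}
Put $j_{p+1}:=1$ and $g_k:=j_{k+1}-j_k$, so that the summand is
$\prod_kq^{-kg_k}$. The gaps $g_k$ vary independently, over $g_k\ge0$ if $k<p$ and
$a_k\prec a_{k+1}$, and over $g_k\ge1$ otherwise. The sum over $g_k$ is
$q^k/(q^k-1)$ in the first case and $1/(q^k-1)$ in the second.
\end{proof}

\subsection{Type B/C}

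Give $0,1,\dots,n-1$ their usual order. The next identity is the coefficient form
of the type C product formula in \cite[Prop.~2.2]{MP}.

\begin{proposition}\label{prop-C}
For $w\in\WBC_n$ one has
$\displaystyle\fS{C}_w=\sum_{a\in\Red_C(w)}\ \sum_{\bfj\in\Rounds(a)}\
\prod_{k}(x_{j_k}+x_{j_k+a_k})$.
\end{proposition}

\begin{proof}
A monomial involves finitely many variables, so it is enough to prove this after
setting $x_i=0$ for all $i<n-m$, where $m\ge n$ is arbitrarily large. Take
$N=m+n-1$. We compute $\sigma_w$ along two walks from
\[
v=(x_{1-m},\dots,x_0,\ x_1,\dots,x_{n-1})
\qquad\text{to}\qquad
v'=(x_1,\dots,x_{n-1},\ -x_{1-m},\dots,-x_0).
\]
Note that $v$ begins with exactly $n-1$ zeros. Call a step \emph{idle} if its
letter has absolute value at least $n$. Idle steps can rearrange the entries in
positions $n,\dots,N$ at will, and their letters never occur in a reduced word for
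$w$.

\medskip\noindent\emph{First walk.}
For $j=n-m,\dots,n-1$ in turn, bring $x_j$ to position $n$ by idle steps and then
do the following.
\begin{itemize}
\item If $j\le0$, use the letters $n-1,\dots,1,0,-1,\dots,-(n-1)$. The first $n$
entries change by
\[
(0,\dots,0,x_j)\to(x_j,0,\dots,0)\to(-x_j,0,\dots,0)\to(0,\dots,0,-x_j).
\]
\item If $j>0$, use the letters $n-1,\dots,j$. The first $n$ entries change by
\[
(x_1,\dots,x_{j-1},0,\dots,0,x_j)\to(x_1,\dots,x_{j-1},x_j,0,\dots,0).
\]
\end{itemize}
Some final idle steps lead to $v'$. Each listed step has weight $x_j$, except that
the letter $0$ has weight $2x_j$. In computing $\sigma_w$ we may treat this step as
two adjacent letters $0,-0$ of weight $x_j$, since a reduced subword cannot use
both. A term of $\sigma_w$ is then a choice of a strictly decreasing word for each
$j$, with all letters at least $j$ when $j>0$, such that the concatenation $a$ lies
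in $\Red^\pm_C(w)$. Labeling each letter by its $j$ identifies these choices with
the sequences in $\CS(a)$ that avoid the vanishing variables. Hence
$\sigma_w=\fS{C}_w$.

\medskip\noindent\emph{Second walk.}
The word $0,1,\dots,N-1$ takes any vector $(u_1,\dots,u_N)$ to
$(u_2,\dots,u_N,-u_1)$, and its letter $i$ has weight $u_1+u_{i+1}$. Using this
word once in each of the rounds $j=1-m,\dots,0$ takes $v$ to $v'$. Round $j$ starts
at $(x_j,\dots,x_{j+n-1},\dots)$, so its letter $i<n$ has weight $x_j+x_{j+i}$.
Hence $\sigma_w$ is the right side of the proposition, restricted to $j_1>-m$. The
remaining terms are zero, because $x_j=x_{j+i}=0$ when $j\le-m$ and $0\le i<n$.

\medskip
The two values of $\sigma_w$ agree by Lemma~\ref{walk-lem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
The specialization sends $x_{j_k}+x_{j_k+a_k}$ to $(q^{a_k}+1)q^{j_k-1}$. Now sum
over $\bfj$ in Proposition~\ref{prop-C} using Lemma~\ref{sum-lem}.
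\end{proof}

\begin{example}
For $n=m=2$ both walks go from $(0,x_0,x_1)$ to $(x_1,0,-x_0)$. Their letters, with
the weights written underneath, are
\[
\begin{pmatrix}1&0&-1&2&1\\x_0&2x_0&x_0&x_0+x_1&x_1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}0&1&2&0&1&2\\0&x_0&x_1&2x_0&x_0+x_1&x_0\end{pmatrix}.
\]
For $w=t_0t_1$ the first gives $2x_0\cdot x_0+2x_0\cdot x_1$ and the second gives
$2x_0(x_0+x_1)$.
\end{example}

\subsection{Type D}

Here we use the order $-1\prec-2\prec\cdots\prec1\prec2\prec\cdots$. For $0<i<n$
and $j\le0$, put
\[
y_{-i,j}:=x_{2j-1}+x_{2j-1+i}\qquad\text{and}\qquad y_{i,j}:=x_{2j}+x_{2j+i}.
\]
The following is the coefficient form of \cite[Prop.~2.3]{MP}.

\begin{proposition}\label{prop-D}
For $w\in\WD_n$ one has
$\displaystyle\fS{D}_w=\sum_{a\in\Red^\pm_D(w)}\ \sum_{\bfj\in\Rounds(a)}\
\prod_k y_{a_k,j_k}$.
\end{proposition}

\begin{proof}
Keep the setup of the previous proof, with $m$ even. For the first walk, delete the
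letter $0$. The letter $-1$ now takes $(x_j,0,\dots)$ directly to $(0,-x_j,\dots)$,
with weight $x_j$. So the walk still ends at $v'$, and it gives
$\sigma_w=\fS{D}_w$.

For the second walk, use the word $-1,-2,\dots,-(N-1),1,2,\dots,N-1$. Its two
halves act by
\[
(u_1,\dots,u_N)\to(-u_2,u_3,\dots,u_N,-u_1)\to(u_3,\dots,u_N,-u_1,-u_2),
\]
and for $0<i<n$ its letters $-i$ and $i$ have weights $u_1+u_{i+1}$ and
$u_2+u_{i+2}$. Using it once in each of the rounds $j=1-\frac m2,\dots,0$ takes $v$
to $v'$. Round $j$ starts at $(x_{2j-1},\dots,x_{2j+n-1},\dots)$, so each of its
non-idle letters $b$ has weight $y_{b,j}$. As $y_{b,j}=0$ for $j\le-\frac m2$, this
walk gives the right side of the proposition. Apply Lemma~\ref{walk-lem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-D}]
The specialization sends $y_{b,j}$ to $(q^{|b|}+1)q^{2(j-1)}$ if $b<0$, and to $q$
times this if $b>0$. Sum over $\bfj$ in Proposition~\ref{prop-D} using
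Lemma~\ref{sum-lem} with $q^2$ in place of $q$.
\end{proof}

\section{Specializations of Grothendieck polynomials}\label{groth-sect}

Let $\beta$ be a further variable. A \emph{Hecke word} for $w$ is a word whose
sequence of generators can be turned into a reduced expression for $w$ by braid
relations and the relations $ss=s$. For $\mathsf X\in\{\mathsf{A,B,C,D}\}$, the
\emph{Grothendieck polynomial} of $w$ is
\[
\fG{X}_w:=\sum_{a=a_1\cdots a_p}\ \sum_{\bfi\in\CS(a)}\beta^{p-\ell(w)}x_\bfi,
\]
where $\ell$ is the Coxeter length and $a$ runs over the Hecke words for $w$. In
types B, C, and D the letters are those used for $\fS{X}_w$. In type A we take
$w\in S_n$ and the letters $1,\dots,n-1$, so that $\fG{A}_w$ is the backstable
Grothendieck polynomial of \cite{MP}.

\subsection{Deformed walks}

Put $x\oplus y:=x+y+\beta xy$ and $\bar x:=-x/(1+\beta x)$, so that
$x\oplus\bar x=0$. Adjoin $\beta$ to $K$, and read addition and negation of entries
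in \eqref{table-eq} as $\oplus$ and $x\mapsto\bar x$. For type B, use the type C
action with $\alpha_0(v):=v_1$. We consider vectors with every $1+\beta v_i\ne0$,
and functions $f$ that are polynomial in the $v_i$ and $\bar v_i$.

The operators defined by \eqref{dd-eq} now satisfy $\partial_b^2=\beta\partial_b$
and the braid relations; they are the operators $\psi_b$ of \cite[Prop.~1]{KN}. A
Hecke word for $w$ of length $p$ thus has product $\beta^{p-\ell(w)}\partial_w$.
Accordingly, we redefine
\[
\sigma_w(\gamma):=\sum\beta^{p-\ell(w)}c_{k_1}\cdots c_{k_p},
\]
summing over the subwords that are Hecke words for $w$. Then Lemma~\ref{walk-lem}
holds with its proof unchanged. The last step of that proof is valid because the
denominators of the weights are products of factors $1+\beta x_i$.

The sum $\sigma_w$ is unaffected if we \emph{split} a letter of weight $x\oplus y$
into two adjacent letters for the same generator, of weights $x$ and $y$. Indeed,
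using the first, the second, or both contributes $x+y+\beta xy$.

\subsection{Types A, B, C, and D}

To each type we attach an ordered alphabet, an exponent $e(b)$ for each letter $b$,
and a number $d$. All letters have absolute value less than $n$, and $b'$ stands for
the same generator as $b$.
\[
\begin{array}{c|l|l|c}
&\text{alphabet}&\text{exponents}&d\\ \hline
\mathsf A&1\prec2\prec\cdots&e(i)=i&1\\
\mathsf B&0\prec-1\prec1\prec-2\prec2\prec\cdots&e(-i)=0,\ e(i)=i&1\\
\mathsf C&-0\prec0\prec-1\prec1\prec-2\prec2\prec\cdots&e(-i)=0,\ e(i)=i&1\\
\mathsf D&-1'\prec-1\prec-2'\prec-2\prec\cdots&e(-i')=0,\ e(-i)=i,&2\\
&\qquad\cdots\prec1'\prec1\prec2'\prec2\prec\cdots&e(i')=1,\ e(i)=i+1&
\end{array}
\]

\begin{theorem}[{Marberg and Pawlowski \cite[Thms.~3.3, 3.6, 3.9]{MP}}]
In each type,
\[
\fG{X}_w(x_i\mapsto q^{i-1})=\sum_{a=a_1\cdots a_p}\beta^{p-\ell(w)}\,
q^{d\comaj_\prec(a)}\prod_{k=1}^p\frac{q^{e(a_k)}}{q^{dk}-1},
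\]
where $a$ runs over the Hecke words for $w$ in the alphabet of the table.
\end{theorem}

\begin{proof}
By Lemma~\ref{sum-lem} with $q^d$ in place of $q$, it suffices to show that
\begin{equation}\label{groth-eq}
\fG{X}_w=\sum_{a=a_1\cdots a_p}\beta^{p-\ell(w)}\sum_{\bfj\in\Rounds(a)}\
\prod_{k=1}^px_{d(j_k-1)+e(a_k)+1}.
\end{equation}
As before, we may set $x_i=0$ for $i<n-m$, with $m\ge n$ even.

In types B, C, and D, take the walks of Propositions~\ref{prop-C}
and~\ref{prop-D}, with $\bar x_j$ in place of $-x_j$. The first walk gives
$\fG{X}_w$, once each $0$ is split into $0,-0$ in type C. In the second walk, split
every non-idle letter: $i$ becomes $-i,i$ in types B and C, and $b$ becomes $b',b$
in type D. The one exception is the letter $0$ in type B, which already has weight
$x_j$ and is left alone. The non-idle part of round $j$ now lists the alphabet of
the table in order, and its letter $b$ has weight $x_{d(j-1)+e(b)+1}$. So
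Lemma~\ref{walk-lem} gives \eqref{groth-eq}.

In type A, start from $m$ zeros followed by $x_{n-m},\dots,x_{n-1}$, and number the
positions $n-m,\dots,n+m-1$. Use only adjacent transpositions, with the letter $i$
exchanging positions $i$ and $i+1$. Letters other than $1,\dots,n-1$ are now idle.
We interchange the two halves of the vector in two ways. Moving each $x_j$ in turn
left to position $j$ uses the non-idle letters $n-1,\dots,\max(j,1)$, with weight
$x_j$. This gives $\fG{A}_w$. Alternatively, in each of the rounds $j=1-m,\dots,0$,
move one zero to the right past all the variables. The letter $i$ in round $j$ has
weight $x_{j+i}$, and the pairs with $0<i<n$ and $j\le0$ that do not occur have
$x_{j+i}=0$. This gives the right side of \eqref{groth-eq}, and
Lemma~\ref{walk-lem} applies once more.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJS} H. H. Andersen, J. C. Jantzen, and W. Soergel, Representations of
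quantum groups at a $p$-th root of unity and of semisimple groups in characteristic
$p$: independence of $p$, \emph{Ast\'erisque} \textbf{220} (1994).

\bibitem{BGG} I. N. Bernstein, I. M. Gelfand, and S. I. Gelfand, Schubert cells and
cohomology of the spaces $G/P$, \emph{Russian Math. Surveys} \textbf{28} (1973),
no.~3, 1--26.

\bibitem{Billey} S. C. Billey, Kostant polynomials and the cohomology ring for
$G/B$, \emph{Duke Math. J.} \textbf{96} (1999), 205--224.

\bibitem{BH} S. C. Billey and M. Haiman, Schubert polynomials for the classical
groups, \emph{J. Amer. Math. Soc.} \textbf{8} (1995), 443--482.

\bibitem{BHY} S. C. Billey, A. E. Holroyd, and B. J. Young, A bijective proof of
Macdonald's reduced word formula, \emph{Algebr. Comb.} \textbf{2} (2019), 217--248.

\bibitem{BR} A. S. Buch and R. Rim\'anyi, Specializations of Grothendieck
polynomials, \emph{C. R. Math. Acad. Sci. Paris} \textbf{339} (2004), 1--4.

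\bibitem{Demazure} M. Demazure, Invariants sym\'etriques entiers des groupes de Weyl
et torsion, \emph{Invent. Math.} \textbf{21} (1973), 287--301.

\bibitem{FS} S. Fomin and R. P. Stanley, Schubert polynomials and the nilCoxeter
algebra, \emph{Adv. Math.} \textbf{103} (1994), 196--207.

\bibitem{IMN} T. Ikeda, L. C. Mihalcea, and H. Naruse, Double Schubert polynomials
for the classical groups, \emph{Adv. Math.} \textbf{226} (2011), 840--886.

\bibitem{KN} A. N. Kirillov and H. Naruse, Construction of double Grothendieck
polynomials of classical types using IdCoxeter algebras, \emph{Tokyo J. Math.}
\textbf{39} (2017), 695--728.

\bibitem{KK} B. Kostant and S. Kumar, The nil Hecke ring and cohomology of $G/P$ for
a Kac--Moody group $G$, \emph{Adv. Math.} \textbf{62} (1986), 187--237.

\bibitem{Macdonald} I. G. Macdonald, \emph{Notes on Schubert Polynomials}, LACIM,
Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

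\bibitem{MP} E. Marberg and B. Pawlowski, Principal specializations of Schubert
polynomials in classical types, \emph{Algebr. Comb.} \textbf{4} (2021), 273--287.
Statement numbers refer to {\tt arXiv:2002.00303}.

\bibitem{NST} P. Nadeau, H. Spink, and V. Tewari, Schubert polynomial expansions
revisited, {\tt arXiv:2407.02375} (2024).

\bibitem{Stanley} R. P. Stanley, Ordered structures and partitions,
\emph{Mem. Amer. Math. Soc.} \textbf{119} (1972).

\end{thebibliography}
\end{document}
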